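\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sX}{\mathsf X}

\begin{document}

\title[Attractive self-avoiding walk]{The attractive self-avoiding walk up to the mean-field theta point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
We study Ueltschi's self-avoiding walk, where each nearest-neighbor contact earns a factor $1+\kappa$. The connective constant is shown to exist for every $\kappa\ge0$ when $d\ge2$. For $d\ge5$ and steps of large typical size $L$, the walk is diffusive and converges to Brownian motion if $2d\kappa\le1-\mathrm{const}/L$. The value $2d\kappa=1$ is a threshold: above it, the density of contacts stays positive as $L\to\infty$.}

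\vspace{1mm}\noindent
{\footnotesize {\it Keywords:} Self-avoiding walks, self-attraction, theta point.

\noindent {\it 2020 Math.\ Subj.\ Class.:} 60K35, 60G50, 82B41.}
\end{quote}

\section{Introduction}

Self-avoiding walks are diffusive above four dimensions. This is known from the lace expansion \cite{BS,HS,vHS}, whose estimates depend on repulsion: the weight of a walk increases when the interaction between two of its parts is dropped. Any attraction destroys this property.

Ueltschi \cite{Uel} found that repulsion survives on average if the step distribution is smooth and the attraction is small, and he deduced the diffusive behavior. Hammond and Helmuth \cite{HH} treated bounded steps with a small reward for adjacent parallel edges; they obtained the connective constant and the decay of the critical two-point function. For weakly self-avoiding walks with attraction, see \cite{vHK,BSW}. The mean-field results of these articles all need a small attraction. Flory's theory \cite{Flo} predicts more, namely that the walk is effectively repulsive up to the theta point, where the second virial coefficient vanishes. We prove this for the model of \cite{Uel} with long steps.

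Let $\kappa\ge0$, and set $U(0)=1$, $U(x)=-\kappa$ if $|x|=1$, and $U(x)=0$ for all other $x\in\Z^d$. Here $|\cdot|$ is the Euclidean norm. For a finite family of points we write $Q(x_1,\dots,x_N)=\prod_{i<j}(1-U(x_i-x_j))$. A pair of points at distance 1 is a {\it contact}. The model is
\begin{equation}
C_n(x)=\sum_{\substack{w:0\to x\\|w|=n}}Q(w_0,\dots,w_n)\prod_{t=1}^nD(w_t-w_{t-1}),\qquad c_n=\sum_xC_n(x).
\end{equation}
The points $w_t$ are called monomers, and $\P_n$ is the corresponding probability measure on $n$-step walks. The step distribution $D$ is a probability on $\Z^d$ with the symmetries of the lattice, and
\begin{equation}\label{Delta}
\Delta=\inf_{|x-y|=1}\frac{D(y)}{D(x)}>0.
\end{equation}
The convention in \cite{Uel} is $D(0)=0$, with $y=0$ left out of the infimum. This is the same model: resetting $D(0)=D(e_1)$ and normalizing leaves $\Delta$ and $\P_n$ unchanged, and multiplies $c_n$ by the $n$th power of a constant.

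Both theorems of \cite{Uel} assume that $(1+\kappa)^{2d}\le1+\Delta^2/(2d(1+\kappa)^{2d-1})$, which forces
\begin{equation}\label{old}
2d\kappa\le\frac{\Delta^2}{2d}.
\end{equation}
For the connective constant, no condition is needed once $d\ge2$.

\begin{theorem}\label{thmmu}
The limit $\mu=\lim_nc_n^{1/n}$ exists in $(0,\infty)$ for all $\kappa\ge0$ if $d\ge2$, and for $2\kappa\le\Delta^2$ if $d=1$.
\end{theorem}

We turn to the main result. Let $\sigma^2=\sum_x|x|^2D(x)$ and $\beta=\|D\|_\infty$. By \eqref{Delta} we have $1\ge\beta\sum_x\Delta^{\|x\|_1}$, so that $\beta\le(1-\Delta)^d$.

\begin{theorem}\label{thmdiff}
Let $d\ge5$ and $0<\theta<1\wedge\frac{d-4}2$. There exists $\Delta_0=\Delta_0(d,\theta)<1$ with the following property. If $\Delta\ge\Delta_0$, $\sigma^2<\infty$, and
\begin{equation}\label{new}
2d\kappa\le\Delta^2,
\end{equation}
then there are $A,\delta>0$ such that for all $n\ge1$,
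\begin{align}
c_n&=A\mu^n\bigl[1+O(\beta n^{-\theta})\bigr],\label{resc}\\
\frac1{c_n}\sum_x|x|^2C_n(x)&=n\delta\bigl[1+O(\beta n^{-\theta})\bigr].\label{resv}
\end{align}
Each of $\mu$, $A$, $\delta/\sigma^2$ is $1+O(\beta)$, and all implied constants depend only on $d$ and $\theta$.

If moreover $D$ has a moment of order $p>2$, and $\Delta_0$ is allowed to depend on $p$, then the linearly interpolated path $(\sqrt{d/(\delta n)}\,w_{nt})_{0\le t\le1}$ converges in law to standard Brownian motion.
\end{theorem}

The basic example is the spread-out distribution
\begin{equation}\label{DL}
D(x)=\frac{h(|x|/L)}{\sum_yh(|y|/L)},
\end{equation}
where $h>0$, $\log h$ is $b$-Lipschitz, and $\int_0^\infty r^{d+1}h(r)\,dr<\infty$. Then $\Delta\ge e^{-b/L}$, so Theorem \ref{thmdiff} applies when $L$ is large and $2d\kappa\le1-2b/L$. This contains Theorem 2 of \cite{Uel}. The range of $\kappa$ is larger by a factor of at least $2d$. In addition, \eqref{resv} was obtained there for $\theta<1\wedge\frac{d-4}4$, assuming a moment of order $2+3\theta$.

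The second virial coefficient is proportional to $\sum_xU(x)=1-2d\kappa$. The next theorem shows that the behavior does change where it vanishes.

\begin{theorem}\label{thmsharp}
Let $d\ge5$, let $D$ be given by \eqref{DL}, and let $\mathcal N$ be the number of contacts of the walk.
\begin{itemize}
\item[(i)] If $2d\kappa<1$, then $\mu=1+O(L^{-d})$ and $\sup_n\frac1n\E_n\mathcal N=O(L^{-d})$ as $L\to\infty$.
\item[(ii)] If $2d\kappa>1$, there is $\gamma=\gamma(d,\kappa)>0$ such that for all large $L$ we have $\mu\ge e^\gamma$ and $\liminf_n\frac1n\E_n\mathcal N\ge\gamma/\log(1+\kappa)$.
\end{itemize}
\end{theorem}

In particular, Theorem \ref{thmdiff} becomes false if the right side of \eqref{new} is replaced by a constant larger than 1. We do not prove that the walk is subdiffusive in case (ii), and we do not treat the window $\Delta^2<2d\kappa\le1$. As in \cite{Uel}, assumption \eqref{Delta} excludes bounded steps.

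Section \ref{secmu} deals with the connective constant. Section \ref{secrep} contains the key estimate, an inequality expressing that two groups of monomers repel each other under \eqref{new}. It does not cover the chains of partially interacting legs that appear in the lace expansion, so we do without the expansion. An induction on the length gives bounds for the increments (Section \ref{secinc}), and an exchange between two copies of the walk gives Theorem \ref{thmdiff} (Section \ref{secdiff}). For repulsive walks, mean-field bounds were obtained without the lace expansion in \cite{DP,DMPS}; these determine the exponent $\nu$ up to a small error. Section \ref{secinc} shares with them the idea of viewing long pieces of the walk as steps of a random walk. Theorem \ref{thmsharp} is proved in Section \ref{secsharp}.

\section{The connective constant}\label{secmu}

We prove Theorem \ref{thmmu} for $d\ge2$; the case $d=1$ follows from \eqref{submult} below. It is convenient to count monomers, so we set $z_m=c_{m-1}$ and $z_0=1$. We use the following case of a theorem of de Bruijn and Erd\H os \cite{dBE}: if $0\le a<1$ and $y_{m+n}\ge y_m+y_n-C(m+n)^a$ for all $m,n\ge1$, then $y_n/n$ converges in $(-\infty,\infty]$. Since $z_N\le(1+\kappa)^{dN}$, it is enough to find $C=C(D,\kappa)$ such that
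\begin{equation}\label{super}
z_{m+n}\ge e^{-CN^{5/6}}z_mz_n,\qquad N=m+n.
\end{equation}

Take self-avoiding walks $w,w'$ with $m$ and $n$ monomers, and join them by a step $v\in\{1,\dots,R\}^d$, where $R=\lceil N^{5/6}\rceil$. A given monomer of $w$ coincides with a given monomer of $w'$ for at most one $v$. We can therefore choose $v$ so that there are at most $N^2/R^2\le N^{1/3}$ coincidences. Notice that $D(v)\ge D(0)\Delta^{dR}$.

Next we move the offending monomers of $w'$, one at a time, to vacant sites within $\ell_\infty$ distance $\sqrt N$. Such sites exist because $(2\lfloor\sqrt N\rfloor+1)^d>N$. Each move multiplies the product of the step weights by at least $\Delta^{2d\sqrt N}$, and it destroys at most $2d$ contacts of $w'$. The result is a self-avoiding walk whose weight is at least $e^{-CN^{5/6}}$ times the product of the weights of $w$ and $w'$. The pair $(w,w')$ can be recovered from this walk and the list of moves, and there are at most $\exp(CN^{1/3}\log N)$ lists. This proves \eqref{super}.

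\section{The effective repulsion}\label{secrep}

Let $0<\lambda\le1$. A summable function $a:(\Z^d)^N\to[0,\infty)$ is called {\it $\lambda$-smooth} if $a(x')\ge\lambda a(x)$ whenever $x'$ is obtained from $x$ by moving one of the $N$ points to a neighboring site. We write $x_S=(x_i)_{i\in S}$.

\begin{proposition}\label{proprep}
Let $d\ge1$ and $2d\kappa\le\lambda$. For every $\lambda$-smooth $a$ and every partition $\{1,\dots,N\}=S\cup T$,
\[
\sum_xa(x)\,Q(x)\le\sum_xa(x)\,Q(x_S)\,Q(x_T).
\]
\end{proposition}

As in \cite{Uel}, a contact is paid for by the forbidden configuration where the two points coincide. Here the points are moved only after an interpolation has singled out one contact. This leaves an error caused by the surrounding points, which is paid for by configurations with three points on an edge.

\begin{proof}
The points with labels in $S$ and $T$ are viewed as particles of species $\sA$ and $\sB$. Only those $x$ where particles of the same species are at distinct sites contribute. Such an $x$ defines a configuration $\eta$ that gives each site one of the states $0,\sA,\sB,\sX$, where $\sX$ means that both species are present. Let $\nu(\eta)$ be the sum of $a(x)$ over the $x$ that define $\eta$. Moving a particle by $j$ unit steps, to a site that is free of its species, multiplies $\nu$ by at least $\lambda^j$.

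For $t\in[0,1]$ let $u=1-t$ and
\[
g=\tfrac18-\tfrac12\bigl(\tfrac12-t\bigr)_+^2,\qquad k=1+\kappa,\qquad\ell=1+t\kappa,\qquad q=k\ell e^{-\kappa g}.
\]
We write $\chi=2d\kappa\le\lambda$, and a dot denotes the derivative in $t$. We have $0\le\dot g\le\frac12$ and $0\le\kappa g\le t\kappa/2\le\log\ell$. Hence
\begin{equation}\label{order}
1\le\ell\le k\le q,\qquad q^{2d}\le e^{1+t-g},\qquad\log(k/\ell)\le\kappa u.
\end{equation}
Define $\omega_t(\eta)$ as the product of a factor $u$ for each site in state $\sX$, and of the following factor for each edge of $\Z^d$:
\[
\begin{array}{c|ccccc}
\text{states of the endpoints}&\sA\sA,\ \sB\sB&\sA\sB&\sX\sA,\ \sX\sB&\sX\sX&\text{otherwise}\\\hline
\text{factor}&k&\ell&q&q^2&1
\end{array}
\]
Pairs of states are unordered. With $Z(t)=\sum_\eta\nu(\eta)\omega_t(\eta)$, the claim reads $Z(1)\le Z(0)$. We show that $\dot Z\le0$ for $t<1$.

Share the derivative of each site factor equally among the $2d$ adjacent edges. This gives $-\dot\omega_t=\sum_e\phi(\eta_e)\,\omega^e$. Here $\eta_e$ is the pair of states on the edge $e$, and $\omega^e$ is $\omega_t$ without the factor of $e$ and without the site factors of its endpoints. The nonzero values of $\phi$ are
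\[
\phi(\sX0)=\tfrac1{2d},\qquad\phi(\sA\sB)=-\kappa,\qquad\phi(\sX\sA)=\phi(\sX\sB)=\tfrac q{2d}-u\dot q,
\]
and $\phi(\sX\sX)=2uq\,\phi(\sX\sA)$. Since $\dot q/q=\kappa(1/\ell-\dot g)\le(1-\dot g)/(2d)$, we have $2d\,\phi(\sX\sA)\ge t+u\dot g\ge0$.

Fix an edge $e=\{x,y\}$. Let $\Sigma_0$, $\Sigma_1$, $\Sigma_2$ be the sums of $\nu\omega^e$ over the configurations with $\eta_e=\sX0$, with $\eta_e=\sA\sB$, and with $\eta_e\in\{\sX\sA,\sX\sB\}$, respectively. It suffices to prove that
\begin{equation}\label{goal}
\chi\Sigma_1\le\Sigma_0+(t+u\dot g)\Sigma_2.
\end{equation}

We first compare $\Sigma_1$ with $\Sigma_0$. Fix the configuration outside $e$. The edge has $4d-2$ neighboring sites, each adjacent to exactly one of $x,y$. Let $m$ of them be in state $\sA$ or $\sB$, and $o$ of them in state $\sX$. Up to a common factor, the sum of $\omega^e$ over the two ways of putting $\sA\sB$ on $e$ is, for some $0\le i\le m$,
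\[
q^o(k^i\ell^{m-i}+k^{m-i}\ell^i)\le2q^o(k\ell)^{m/2}\cosh\bigl(\tfrac m2\log\tfrac k\ell\bigr)\le2q^o(k\ell)^{m/2}e^{\kappa^2u^2m^2/8}.
\]
The two ways of putting $\sX0$ on $e$ give terms with product $q^{m+2o}$, so their sum is at least $2q^o(k\ell)^{m/2}e^{-\kappa gm/2}$. The ratio of the second sum to the first is thus at least $e^{-mf(m)}\ge1-mf(m)$, where
\[
f(m)=\tfrac12\kappa g+\tfrac18\kappa^2u^2m.
\]
Each of the last two configurations comes from each of the first two by one unit move. It follows that $\Sigma_0\ge\lambda(\Sigma_1-Y)$, and therefore
\begin{equation}\label{step1}
\chi\Sigma_1\le\Sigma_0+\chi Y,\qquad\text{where }Y=\sum_{\eta:\,\eta_e=\sA\sB}\nu\,\omega^e\,mf(m).
\end{equation}

Next we compare $Y$ with $\Sigma_2$. Given $\eta$ with $\eta_e=\sA\sB$, choose one of the $m$ singly occupied neighbors of $e$, and move its particle to the endpoint of $e$ that holds the other species. The new configuration $\eta'$ contributes to $\Sigma_2$. The move takes at most two unit steps, so $\nu(\eta)\le\lambda^{-2}\nu(\eta')$. Removing the particle deletes at most $2d$ factors, each at most $q$. By \eqref{order}, inserting it decreases no factor of $\omega^e$. Hence $\omega^e(\eta)\le q^{2d}\omega^e(\eta')$.

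The configuration $\eta'$ determines $m$ and the particle that was moved. That particle came from one of the vacant neighbors of $e$, and there are fewer than $4d-m$ of them. We obtain
\[
Y\le\lambda^{-2}e^{1+t-g}\,\Sigma_2\max_{0\le m\le4d}(4d-m)f(m).
\]
With $m=4ds$ we have
\[
(4d-m)f(m)\le\chi(1-s)\bigl(g+\tfrac12u^2s\bigr)\le\tfrac\chi8.
\]
Indeed, if $t\le\frac12$ then $g=tu/2$, and the middle expression is $\frac\chi2r(1-r)$ with $r=u(1-s)$. If $t\ge\frac12$, it is at most $\frac\chi8(1-s^2)$. Since $\chi\le\lambda$, we conclude that $\chi Y\le\frac18e^{1+t-g}\Sigma_2$.

In view of \eqref{step1}, the bound \eqref{goal} follows from
\[
e^{1+t-g}\le8(t+u\dot g).
\]
To check this, let $0\le v\le\frac12$ and note that $e^{11/8}<4$. For $t=\frac12+v$, the left side is at most $4e^v$ and the right side is $4(1+2v)$. For $t=\frac12-v$, the left side is at most $4e^{-(v-v^2/2)}\le4(1-v+v^2)$ and the right side is $4(1-v+2v^2)$.
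\end{proof}

The proposition extends to partitions with more parts: fix the positions of the parts that are already separated, and apply it to the rest. A monomer belongs to at most two steps, so products of step weights are $\Delta^2$-smooth. In particular, the choice $a(x)=D(x_1)\prod_{i\ge2}D(x_i-x_{i-1})$ shows that under \eqref{new},
\begin{equation}\label{submult}
z_{m+n}\le z_mz_n.
\end{equation}
Together with $c_n\ge D(e_1)^n$, this completes the proof of Theorem \ref{thmmu}.

\section{Bounds for the increments}\label{secinc}

In this section and the next we work under the assumptions of Theorem \ref{thmdiff}. We fix $\alpha\in(2+\theta,d/2)$, and $C$ denotes constants that do not depend on $D$ or $\kappa$. Define the probability distributions
\[
p_m=C_m/c_m,\qquad q_m=D*p_{m-1},\qquad r_m=q_{m-1}*D,
\]
where $q_0$ is the unit mass at the origin. Thus $q_1=r_1=D$.

We need a lattice version of an inequality of Bobkov and Chistyakov \cite{BC}.

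\begin{lemma}\label{lemconv}
Let $f_1,\dots,f_K$, $K\ge2$, be probabilities on $\Z^d$, with $f_1(y)\ge\Delta f_1(x)$ for $|x-y|=1$. Then
\[
\|f_1*\dots*f_K\|_\infty\le\Delta^{-dK/2}(e/K)^{d/2}\max_i\|f_i\|_\infty.
\]
\end{lemma}

\begin{proof}
Extend $f_i$ to a density $F_i$ on $\R^d$ that is constant on the unit cubes centered at lattice points. Let $s=K/(K-1)$. Beckner's inequality \cite{Bec} states that $\|\hat F\|_K\le(s^{1/s}K^{-1/K})^{d/2}\|F\|_s$, where $\hat F(y)=\int e^{2\pi ixy}F(x)\,dx$. We have $s^{K/s}\le e$ and $\|F_i\|_s\le\|f_i\|_\infty^{1/K}$. Fourier inversion and H\"older's inequality then give
\[
\|F_1*\dots*F_K\|_\infty\le\prod_i\|\hat F_i\|_K\le(e/K)^{d/2}\max_i\|f_i\|_\infty.
\]
Let $f=f_1*\dots*f_K$. At a lattice point $x$, the continuous function $F_1*\dots*F_K$ is a weighted average of the values $f(x-y)$ with $\|y\|_1\le dK/2$. Each of them is at least $\Delta^{dK/2}f(x)$.
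\end{proof}

\begin{proposition}\label{propinc}
If $\Delta_0$ is close enough to 1, the following holds for all $m,n\ge1$.
\begin{itemize}
\item[(i)] For all times $0\le t_1<\dots<t_j\le n$ and all $x_1,\dots,x_{j-1}$,
\[
\P_n\bigl(w_{t_{i+1}}-w_{t_i}=x_i\text{ for all }i<j\bigr)\le3^j\prod_{i<j}r_{t_{i+1}-t_i}(x_i).
\]
\item[(ii)] $\|r_m\|_\infty\le C\beta m^{-\alpha}$.
\item[(iii)] $z_{m+n}\ge(1-C\beta)z_mz_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $K\ge2$ so large that $4e^2(e/K)^{d/2}\le(2K)^{-\alpha}$, and assume that $\Delta^{dK/2}\ge\frac12$. Let $\epsilon=1/(25K)$, so that $e(1-\epsilon)^{-2}\le3$ and $(1-\epsilon)^{-K-1}\le2$. We prove by induction on $N$ that
\begin{equation}\label{hyp}
z_{m+n}\ge(1-\epsilon)z_mz_n\quad\text{whenever }m+n\le N.
\end{equation}
This is trivial for $N=1$. Assume it for some $N$.

Consider (i) for a walk with at most $N$ monomers. By translation invariance we can fix the positions of the $j$ marked monomers $w_{t_i}$. Each has at most $2d$ contacts, so dropping their interactions costs at most $(1+\kappa)^{2dj}\le e^j$. The other monomers form at most $j+1$ runs, and Proposition \ref{proprep} removes the interactions between different runs. A run of $m\ge0$ monomers between $t_i$ and $t_{i+1}$ then contributes $z_mr_{m+1}(x_i)$, and a run at an end of the walk contributes $z_m$. Using \eqref{hyp} at most $2j$ times, with $z_1=1$ for the marked monomers, we bound the product of these $z_m$ by $(1-\epsilon)^{-2j}c_n$. This gives (i).

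Now let $4K\le m\le N$. In a walk with $m$ monomers, mark the two ends and divide the other monomers into $K$ runs of sizes $m_i\in[\frac m{2K},\frac{2m}K]$. The same argument gives
\begin{equation}\label{block}
p_{m-1}\le2e^2\,q_{m_1}*\dots*q_{m_K}*D.
\end{equation}
By Lemma \ref{lemconv}, $\|q_m\|_\infty\le(2K)^{-\alpha}\max_i\|q_{m_i}\|_\infty$. We always have $\|q_m\|_\infty\le\beta$, so induction on $m$ yields $\|q_m\|_\infty\le\beta(4K/m)^\alpha$. This gives (ii) for $m\le N$, with a constant that does not depend on $N$.

Finally, let $m,n\ge1$ with $m+n=N+1$. Take independent walks with laws $\P_{m-1}$ and $\P_{n-1}$, and join them by an independent step with law $D$. Since $\kappa\ge0$, the ratio $z_{m+n}/(z_mz_n)$ is at least the probability that they do not meet. Consider the monomer $s$ steps before the end of the first walk and the monomer $t$ steps after the start of the second. By (i), their difference is a sum of independent variables whose laws are bounded by $9r_s$, $D$ and $9r_t$; the first is absent if $s=0$ and the last if $t=0$. By (ii),
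\[
1-\frac{z_{m+n}}{z_mz_n}\le C\beta\sum_{s,t\ge0}\bigl(1+\max(s,t)\bigr)^{-\alpha}\le C\beta.
\]
This is (iii). It also gives \eqref{hyp} for $N+1$, provided $\beta\le(1-\Delta_0)^d$ is small enough.
\end{proof}

By \eqref{submult}, item (iii) and Fekete's lemma, $\mu^m\le z_m\le\mu^m/(1-C\beta)$. Since $z_1=1$, we get
\begin{equation}\label{apriori}
\mu=1+O(\beta),\qquad c_n\mu^{-n}=1+O(\beta).
\end{equation}

\section{The diffusive behavior}\label{secdiff}

We now show that distant steps are almost independent, by exchanging the tails of two independent walks. Exchanges between two copies are a classical device, see e.g.\ \cite{vdB}. For the self-avoiding walk without attraction, Markering \cite{Mar} proved a qualitative decorrelation by a different coupling, starting from results of the lace expansion.

We describe a walk by its steps $\xi=(\xi_i)_{i\in\Lambda}$, indexed by a finite interval $\Lambda\subset\Z$, and we write $\P_\Lambda$ for its law. With $\xi(I)=\sum_{i\in I}\xi_i$, the interaction is $Q=\prod_I(1-U(\xi(I)))$, the product being over nonempty subintervals of $\Lambda$. Let
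\[
v_n=\E_n|w_n|^2,\qquad V_n=\max(\sigma^2,v_1,v_2/2,\dots,v_n/n).
\]
The second moment of $r_m$ is at most $mV_m$. We may assume that $\sigma^2\ge1-\beta\ge\frac12$.

Let $\xi,\xi'$ be independent with laws $\P_\Lambda,\P_{\Lambda'}$, and let $G\subset\Lambda\cap\Lambda'$ be a nonempty interval. An interval $I$ {\it blocks} $t\in I\cap G$ if, for one of the four sequences
\[
\xi,\qquad\xi',\qquad(\xi_{\le t},\xi'_{>t}),\qquad(\xi'_{\le t},\xi_{>t}),
\]
the sum over $I$ is defined and has norm at most 1. Divide $G$ into $J=1+\lfloor\log|G|\rfloor$ consecutive intervals $G_1,\dots,G_J$ of length at least $|G|/(2J)$, and let $t_j$ be a middle point of $G_j$. Let $\tau$ be the first $t_j$ that is not blocked by a subinterval of $G_j$. The pair $(\xi,\xi')$ is {\it good} if $\tau$ exists and no interval at all blocks $\tau$. We write $\cB$ for the complementary event.

To a good pair we associate
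\begin{equation}\label{swap}
\bigl((\xi_{\le\tau},\xi'_{>\tau}),\ (\xi'_{\le\tau},\xi_{>\tau})\bigr).
\end{equation}
The exchange alters neither the steps in the earlier intervals $G_j$, nor the set of four sequences at $\tau$. So the new pair is good with the same $\tau$, and a second exchange restores $(\xi,\xi')$. For each of the four sequences, $Q$ is the product of the interaction of the steps before $\tau$ and that of the steps after $\tau$. Thus \eqref{swap} is a bijection between good pairs, for the old and the new index intervals, that preserves the product of the two weights.

\begin{lemma}\label{lembad}
If $\Delta_0$ is close enough to 1, then for every interval $H\subset\Lambda$,
\[
\P(\cB)\le C\beta|G|^{-\theta},\qquad\E\bigl[|\xi(H)|^2;\cB\bigr]\le C\beta|G|^{-\theta}\,|H|\,V_{|H|}.
\]
The same holds for $\xi'$ and $H\subset\Lambda'$.
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_l$ be disjoint intervals, let $s_i\in I_i\cap G$, and let $\mathcal E$ be the event that $I_i$ blocks $s_i$ for all $i$. We claim that
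\begin{equation}\label{loops}
\max\Bigl(\P(\mathcal E),\ \frac{\E[|\xi(H)|^2;\mathcal E]}{|H|V_{|H|}}\Bigr)\le\prod_{i=1}^lC\beta|I_i|^{-\alpha}.
\end{equation}
Cut $\Z$ at the ends of $H$, at the ends and the middle of each $I_i$, and just after each $s_i$. There are at most $4l+2$ cuts. If $|I_i|\ge2$, then $I_i$ contains two pieces of length at least $|I_i|/12$, which we call long. If $|I_i|=1$, we call $I_i$ itself long. By Proposition \ref{propinc} (i), at the cost of a factor $C^l$ we may suppose that the sums $\xi(P),\xi'(P)$ over the pieces $P$ are independent, with laws $r_{|P|}$. At the cost of a factor $4^l$ we fix the sequence responsible for each blocking.

Choose a long piece in each $I_i$ and condition on the sums over all other pieces. Each blocking confines the sum over the chosen piece to $2d+1$ values. Proposition \ref{propinc} (ii) gives the bound for $\P(\mathcal E)$.

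For the second bound, use $|\xi(H)|^2\le(4l+1)\sum_{P\subset H}|\xi(P)|^2$. For a given $P$ we choose long pieces different from $P$ and argue as before, which produces the extra factor $\E|\xi(P)|^2\le|P|V_{|H|}$. Such a choice is impossible only if $P=I_i=\{s_i\}$ for some $i$. In that case the $i$th condition is $|\xi_{s_i}|\le1$ or $|\xi'_{s_i}|\le1$, and the expectation of $|\xi_{s_i}|^2$ on this event is at most $C\beta\sigma^2$. This proves \eqref{loops}.

On $\cB$, either every $t_j$ is blocked by a subinterval of $G_j$, or some $t_j$ is blocked by an interval of length at least $|G|/(4J)$. A given point lies in $m$ intervals of length $m$. Summing \eqref{loops} over the possibilities, we get
\[
(C\beta)^J+C\beta J\bigl(|G|/J\bigr)^{2-\alpha}.
\]
For small $\beta$ the first term is at most $C\beta/|G|$. The lemma follows since $\theta<1\wedge(\alpha-2)$.
\end{proof}

\begin{proof}[Proof of \eqref{resc}]
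Let $n'\ge n$ and $j\ge1$. Take $\Lambda=G=[1,n]$ and $\Lambda'=[1-j,n']$. The exchange produces walks with $n'$ and $n+j$ steps. Applying Lemma \ref{lembad} on both sides of the bijection, we get
\[
c_nc_{n'+j}=c_{n'}c_{n+j}\bigl[1+O(\beta n^{-\theta})\bigr].
\]
For $y_n=\log(c_n\mu^{-n})$ this reads $y_{n+j}-y_n=y_{n'+j}-y_{n'}+O(\beta n^{-\theta})$. Average over $n'=n,n+j,\dots,n+ij$ and let $i\to\infty$. The sum telescopes and $(y_n)$ is bounded by \eqref{apriori}, so $|y_{n+j}-y_n|\le C\beta n^{-\theta}$. Hence $y_n$ converges at this rate to a limit $\log A=O(\beta)$.
\end{proof}

\begin{proof}[Proof of \eqref{resv}]
Suppose that $\Lambda$ and $\Lambda'$ have the same left end. Listing the two walks of \eqref{swap} in the opposite order, we get a measure-preserving involution of the good event. It exchanges the steps of index at most $\min G$, and it fixes those of index larger than $\max G$. If $F$ depends only on the former and $F'$ only on the latter, we obtain
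\begin{equation}\label{cov}
\E_\Lambda[FF']-\E_{\Lambda'}[F]\,\E_\Lambda[F']=\E\bigl[(F(\xi)-F(\xi'))F'(\xi);\cB\bigr].
\end{equation}

Let $H,H'$ be intervals of length at most $N$, and let $g\ge1$. By \eqref{cov}, Lemma \ref{lembad} and the Cauchy--Schwarz inequality, each of the following is bounded by $C\beta g^{-\theta}V_N\sqrt{|H||H'|}$:
\begin{itemize}
\item[(a)] $|\E_\Lambda[\xi(H)\cdot\xi(H')]|$, if $H,H'\subset\Lambda$ and $\min H'-\max H\ge g$;
\item[(b)] $|(\E_{[1,m+n]}-\E_{[1,m]})[\xi(H)\cdot\xi(H')]|$, if $H,H'\subset[1,m-g+1]$.
\end{itemize}
For (a), take $\Lambda'=\Lambda$ and $G=[\max H,\min H'-1]$, and recall that the steps are centered. For (b), take $G=[m-g+1,m]$ and $F'=1$.

Let $N=\max(m,n)$. We divide $[1,m+n]$ into the intervals
\begin{align*}
H_i&=[1,m]\cap(m+1-2^{i+1},\,m+1-2^i],\\
H_i'&=[m+1,m+n]\cap[m+2^i,\,m+2^{i+1}),
\end{align*}
where $1\le2^i\le N$. We expand $v_{m+n}-v_m-v_n$ as a sum over pairs of these intervals. A pair with indices $i\le j$ contributes at most $C\beta V_N2^{(i+j)/2-\theta j}$, for the following reasons. If the intervals are on different sides of $m$, use (a). For $H_i,H_j$ with $j\ge i+2$, use (a) for each of the two measures. For $H_i,H_j$ with $j\le i+1$, use (b) with $g=2^i$. The pairs $H_i',H_j'$ follow by time reversal. Summing over $i,j$, we get
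\begin{equation}\label{add}
|v_{m+n}-v_m-v_n|+\bigl|\E_{m+n}|w_m|^2-v_m\bigr|\le C\beta V_NN^{1-\theta},
\end{equation}
where the second term involves only the pairs $H_i,H_j$.

It follows that $V_{2N}\le(1+C\beta N^{-\theta})V_N$. Since $v_1=\sigma^2(1+O(\beta))$, we have $V_N\le C\sigma^2$ for all $N$. By \eqref{add} and the theorem of de Bruijn and Erd\H os, $v_n/n$ has a finite limit $\delta$. Taking $m=n$ in \eqref{add} and summing over the lengths $2^in$, we find
\[
|v_n/n-\delta|\le C\beta\sigma^2n^{-\theta}.
\]
The case $n=1$ shows that $\delta=\sigma^2(1+O(\beta))$, which is positive. This gives \eqref{resv}.
\end{proof}

\begin{proof}[Proof of the convergence to Brownian motion]
Rosenthal's inequality \cite{Ros} states that there is $R=R(p,d)$ such that independent centered random vectors satisfy
\[
\E\Bigl|\sum_iX_i\Bigr|^p\le R\sum_i\E|X_i|^p+R\Bigl(\sum_i\E|X_i|^2\Bigr)^{p/2}.
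\]
Let $M_m=m^{-p/2}\sum_x|x|^pq_m(x)$, which is finite. After increasing $\Delta_0$, we can use \eqref{block} with $K$ so large that $2e^2RK(2/K)^{p/2}\le\frac12$. With \eqref{resv} we obtain $M_m\le\frac12\max_{m'<m}M_{m'}+C'$ for $m\ge4K$, where $C'$ does not depend on $m$. So $(M_m)$ is bounded. Proposition \ref{propinc} (i) then gives $\E_n|w_t-w_s|^p\le C''|t-s|^{p/2}$, and the rescaled paths are tight by Kolmogorov's criterion.

Let $W$ be a limit point, and let $s<s'$. Apply \eqref{cov} to bounded continuous functions, with $|G|$ of order $(s'-s)n$. By Lemma \ref{lembad}, the path of $W$ up to time $s$ is independent of its increments after time $s'$. By continuity, $W$ has independent increments, and it is therefore Gaussian. The moment bound gives uniform integrability of the squares, so $\E|W_t|^2=dt$ by \eqref{add} and \eqref{resv}. The symmetries of the lattice imply that $W_t$ is centered, with covariance $t$ times the identity.
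\end{proof}

\section{Stronger attractions}\label{secsharp}

It remains to prove Theorem \ref{thmsharp}. Item (i) follows from \eqref{apriori} and Proposition \ref{propinc}, since $\beta\le(b/L)^d$ and $\P_n(|w_t-w_s|=1)\le C\beta|t-s|^{-\alpha}$.

Now let $2d\kappa>1$. Jensen's inequality gives $1/c_n\ge\E_n[1/Q]\ge(1+\kappa)^{-\E_n\mathcal N}$, so we only need the bound for $\mu$. We shall confine the walk so that its monomers form a gas of small positive density. Constants may now depend on $\kappa$.

Let $B$ be a cube of side $\ell$, and let $Y_j$ be the average of $Q$ over $B^j$. Let $S$ be a random set of $j$ points of $B$ with law proportional to $Q$, and assume that $s=j/\ell^d\le\frac12$. Adding one point, and using $(1+\kappa)^i\ge1+i\kappa$, we get
\[
Y_{j+1}/Y_j\ge1-s+\kappa\ell^{-d}\,\E\,\#\{\text{edges between }S\text{ and }B\setminus S\}.
\]
Given the other points, a point of $S$ is at a prescribed site with probability at most $2(1+\kappa)^{2d}\ell^{-d}$. Its mean number of neighbors in $S$ is thus at most $Cs$. Exactly $2d\ell^{d-1}$ edges leave $B$, and we obtain
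\[
Y_{j+1}/Y_j\ge1+(2d\kappa-1)s-Cs^2-C/\ell.
\]
Consequently there are $\rho,\gamma>0$, depending only on $d$ and $\kappa$, such that for large $\ell$,
\begin{equation}\label{gas}
Y_j\ge e^{4\gamma j}\quad\text{whenever }\rho/2\le j/\ell^d\le2\rho.
\end{equation}

Take $\ell=\lfloor\epsilon L\rfloor$ and tile $\Z^d$ with the cubes $B_y=\ell y+[0,\ell)^d$. Normalize $h$ by $\int_{\R^d}h(|x|)\,dx=1$. Since $\log h$ is Lipschitz, $\sum_y\epsilon^dh(\epsilon|y|)=e^{O(\epsilon)}$. For the same reason, if $y'-y$ is fixed and $L$ is large, then $\ell^dD(x'-x)\ge e^{-O(\epsilon)}\epsilon^dh(\epsilon|y'-y|)$ for $x\in B_y$ and $x'\in B_{y'}$. We can therefore fix $\epsilon$, and a symmetric probability $P$ on $\Z^d$ with finite support and positive at $0$ and at the unit vectors, such that for all large $L$,
\begin{equation}\label{coarse}
\ell^dD(x'-x)\ge e^{-\gamma}P(y'-y)\qquad(x\in B_y,\ x'\in B_{y'}).
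\end{equation}

Consider the Markov chain on $\Gamma=\{1,\dots,M\}^d$ with steps drawn from $P$, where steps that would leave $\Gamma$ are suppressed. Its transition matrix $\pi$ is symmetric and irreducible. We always have $P(y'-y)\ge P(0)\pi(y,y')$, and we have $P(y'-y)=\pi(y,y')$ unless $y$ is one of $O(M^{d-1})$ sites near the boundary. Let $N=\lfloor\rho(M\ell)^d\rfloor$. Call a trajectory $y_1,\dots,y_N$ typical if it visits every site between $\rho\ell^d/2$ and $2\rho\ell^d$ times. We fix $M$ so large that typical trajectories satisfy
\[
\prod_iP(y_{i+1}-y_i)\ge e^{-\gamma N}\prod_i\pi(y_i,y_{i+1}).
\]
By the ergodic theorem, they have probability at least $\frac12$ when $L$ is large.

For each typical trajectory, sum over the walks whose $i$th monomer lies in $B_{y_i}$. Dropping the interactions between different cubes decreases $Q$. By \eqref{gas} and \eqref{coarse}, the walks with $N$ monomers in the box $\bigcup_{y\in\Gamma}B_y$ have total weight at least $\frac12e^{2\gamma N}$.

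Finally, place $i$ translates of this box side by side and join one such walk from each. The joining steps have length $O(L)$, hence weight at least $cL^{-d}$, with $c>0$ independent of $L$. Thus
\[
z_{iN}\ge(M\ell)^{-d}\bigl(\tfrac12cL^{-d}e^{2\gamma N}\bigr)^i.
\]
Let $i\to\infty$. Since $N$ is of order $L^d$, we get $\mu\ge e^\gamma$ for large $L$. \qed

\begin{thebibliography}{DMPS}

\bibitem[BSW]{BSW} R. Bauerschmidt, G. Slade, B. C. Wallace, {\it Four-dimensional weakly self-avoiding walk with contact self-attraction}, J. Stat. Phys. {\bf 167}, 317--350 (2017).

\bibitem[Bec]{Bec} W. Beckner, {\it Inequalities in Fourier analysis}, Ann. Math. {\bf 102}, 159--182 (1975).

\bibitem[vdB]{vdB} J. van den Berg, {\it A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Commun. Math. Phys. {\bf 152}, 161--166 (1993).

\bibitem[BC]{BC} S. G. Bobkov, G. P. Chistyakov, {\it Bounds on the maximum of the density for sums of independent random variables}, J. Math. Sci. {\bf 199}, 100--106 (2014).

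\bibitem[dBE]{dBE} N. G. de Bruijn, P. Erd\H os, {\it Some linear and some quadratic recursion formulas II}, Indag. Math. {\bf 14}, 152--163 (1952).

\bibitem[BS]{BS} D. Brydges, T. Spencer, {\it Self-avoiding walk in 5 or more dimensions}, Commun. Math. Phys. {\bf 97}, 125--148 (1985).

\bibitem[DMPS]{DMPS} H. Duminil-Copin, A. Markar, R. Panis, G. Slade, {\it A random walk approach to high-dimensional critical phenomena}, arXiv:2605.21438.

\bibitem[DP]{DP} H. Duminil-Copin, R. Panis, {\it An alternative approach for the mean-field behaviour of weakly self-avoiding walks in dimensions $d>4$}, Probab. Th. Rel. Fields (2025).

\bibitem[Flo]{Flo} P. J. Flory, {\it Principles of Polymer Chemistry}, Cornell University Press (1953).

\bibitem[HH]{HH} A. Hammond, T. Helmuth, {\it Self-attracting self-avoiding walk}, Probab. Th. Rel. Fields {\bf 175}, 677--719 (2019).

\bibitem[HS]{HS} T. Hara, G. Slade, {\it Self-avoiding walk in five or more dimensions. I. The critical behaviour}, Commun. Math. Phys. {\bf 147}, 101--136 (1992).

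\bibitem[vHK]{vHK} R. van der Hofstad, A. Klenke, {\it Self-attractive random polymers}, Ann. Appl. Probab. {\bf 11}, 1079--1115 (2001).

\bibitem[vHS]{vHS} R. van der Hofstad, G. Slade, {\it A generalised inductive approach to the lace expansion}, Probab. Th. Rel. Fields {\bf 122}, 389--430 (2002).

\bibitem[Mar]{Mar} M. Markering, {\it Two-sided infinite self-avoiding walk in high dimensions}, arXiv:2410.01507.

\bibitem[Ros]{Ros} H. P. Rosenthal, {\it On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. {\bf 8}, 273--303 (1970).

\bibitem[Uel]{Uel} D. Ueltschi, {\it A self-avoiding walk with attractive interactions}, Probab. Th. Rel. Fields {\bf 124}, 189--203 (2002).

\end{thebibliography}
\end{document}
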